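\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Non-uniqueness of the state of rest\\ for the Navier--Stokes equations\\ with do-nothing boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the steady Navier--Stokes equations in two and three dimensions, with no-slip walls and the do-nothing condition on an artificial outlet. It has been an open question whether the state of rest is the only solution when all the data vanish. We prove that it need not be. In any vessel whose outlet has a flat portion, finitely many small fixed particles can be placed so that the problem with zero data has as many non-zero solutions as one wishes. The same holds if the outlet condition is supplemented with the usual backflow term $\beta(u\cdot n)^-u$, for every $0\leq\beta<1/2$. The energy threshold $\beta=1/2$ is therefore sharp for uniqueness. The solutions are designed in a homogenised Brinkman model and transferred to the perforated domain by a degree argument.
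\end{abstract}

\section{Introduction}

Viscous flows in pipelines, wind tunnels or blood vessels are almost always computed in a small portion of the physical system. The domain is cut along artificial sections, and some boundary condition has to be imposed there. A very common choice is the \emph{do-nothing} condition, which arises by omitting the boundary integral from the variational formulation. It is easy to implement, and it lets Poiseuille flow cross the cut undisturbed.

The mathematical study of this condition goes back to Heywood, Rannacher and Turek~\cite{HRT}. For small data there is a steady solution, and it is unique among \emph{small} solutions. However, fluid entering through the cut brings kinetic energy with it, so the energy identity does not exclude large solutions. Galdi~\cite[p.~180]{Galdi08} lists uniqueness in the class of all weak solutions as an open problem, and Rannacher~\cite[p.~294]{Rannacher} points out that it is unknown even for the zero solution. The question is raised again in~\cite{Sperone} for a channel containing an obstacle.

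The work closest to ours is by Lanzend\"orfer and Hron~\cite{LH}. They observed that a flow can sustain itself by entering through a narrow section and leaving through a wide one. They gave explicit radial solutions with zero data between two concentric artificial boundaries, a configuration with no no-slip walls. In the presence of such walls their evidence for non-uniqueness is numerical, and in their examples the flow connects two different artificial boundaries. Here we prove non-uniqueness with no-slip walls, and a single flat outlet suffices. We also determine exactly how strong the standard backflow correction must be in order to prevent it.

\bigskip
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be the vessel and let $\Gamma\subset\partial\Omega$ be its artificial boundary, with outward unit normal~$n$. By an {\bf obstacle} we mean a set $K\subset\Omega$ which is a finite union of pairwise disjoint closed discs if $d=2$, or of pairwise disjoint closed solid spheroids if $d=3$. The velocity~$u$ and the pressure~$p$ satisfy
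\begin{equation}\label{NS}
\begin{cases}
-\nu\Delta u+(u\cdot\nabla)u+\nabla p=0,\quad \dv u=0 &\text{in }\Omega\setminus K,\\
u=0 &\text{on }\partial K\cup(\partial\Omega\setminus\Gamma),\\
\nu\,\partial_n u-p\,n+\beta\,(u\cdot n)^-u=0 &\text{on }\Gamma,
\end{cases}
\end{equation}
where $\nu>0$ is the viscosity and $t^-:=\max\{-t,0\}$. There is no body force, no prescribed inflow and no pressure drop.

\smallskip
The number $\beta\geq0$ is the {\bf backflow coefficient}. The do-nothing condition is the case $\beta=0$. The case $\beta=1/2$ is the directional do-nothing condition~\cite{BF,BM}, while in blood flow simulations $\beta$ is treated as an adjustable parameter~\cite{EBHVM}. Testing~\eqref{NS} with~$u$ gives
\begin{equation}\label{energy}
\nu\int_{\Omega\setminus K}|\nabla u|^2\dd x+\int_\Gamma\Big(\frac12\,u\cdot n+\beta\,(u\cdot n)^-\Big)|u|^2\dd\sigma=0 .
\end{equation}
Hence $u=0$ if $\beta\geq1/2$. We will show that for every $\beta<1/2$ there are obstacles for which \eqref{NS} has non-zero solutions.

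\bigskip
A cloud of very small particles acts on the fluid as a friction force $-M(x)u$ with $M\geq0$. This is Brinkman's law, proved for periodic arrays by Allaire~\cite{Allaire}. We treat $M$ as an unknown, as is done in topology optimisation~\cite{BP}, and choose the particles afterwards; see~\cite{CZ} for the use of dilute inclusions to produce a prescribed lower-order term in another setting. The momentum equation then becomes an \emph{inequality} along streamlines. We solve it in a slender U-shaped diffuser that starts and ends on the outlet and turns almost all of the incoming kinetic energy into pressure.

Homogenisation alone would only produce approximate solutions of~\eqref{NS}, and we do not know whether the designed flow is non-degenerate. We show instead that any degeneracy can be compensated by varying the sizes of the particles in a finite-dimensional family. The Leray--Schauder degree then gives exact solutions for some member of the family.

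\bigskip
Section~\ref{sec:main} contains the assumptions and the statement of the theorem. In Section~\ref{sec:prop} we examine the operators that enter the weak formulation and prove the form of Brinkman's law that we need. The diffuser is built in Section~\ref{sec:design}, and the proof is completed in Section~\ref{sec:proof}. Estimates for a single particle are collected in the Appendix.

\section{Standing assumptions and the main result}\label{sec:main}

We write $x=(x_1,x')\in\R\times\R^{d-1}$. The open ball of centre~$x$ and radius~$r$ is $B_r(x)$, and $B_r:=B_r(0)$.

\paragraph*{Assumptions.}
\begin{enumerate}[label=(H\textsubscript{\arabic*}),ref=H\textsubscript{\arabic*}]
\item\label{H1} $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded Lipschitz domain, $\Gamma$ is relatively open in~$\partial\Omega$, and $\partial\Omega\setminus\Gamma$ has positive surface measure.
\item\label{H2} The outlet has a flat portion: after a rigid motion, there is $r_0>0$ such that $\Omega\cap B_{r_0}=\{x_1>0\}\cap B_{r_0}$ and $\partial\Omega\cap B_{r_0}\subset\Gamma$.
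\end{enumerate}
The basic examples are a rectangular channel and a circular pipe, with $\Gamma$ consisting of one end or of both.

\paragraph*{Weak solutions.}
Replacing $(u,p)$ by $(u/\nu,p/\nu^2)$ changes neither $K$ nor~$\beta$, so from now on $\nu=1$. We work in the Hilbert space
\[
V:=\{u\in H^1(\Omega,\R^d)\colon \dv u=0,\ u=0\text{ on }\partial\Omega\setminus\Gamma\},
\]
with scalar product $\langle u,v\rangle:=\int_\Omega\nabla u:\nabla v\dd x$ and norm $\|\cdot\|$. Define $B\colon V\to V$ by
\[
\langle B(u),v\rangle:=\int_\Omega(u\cdot\nabla)u\cdot v\dd x+\beta\int_\Gamma(u\cdot n)^-\,u\cdot v\dd\sigma .
\]
Let $V_K$ be the subspace of fields that vanish a.e.\ on~$K$, and let $\Pi_K$ be the orthogonal projection onto~$V_K$. A weak solution of~\eqref{NS} is a field $u\in V_K$ with $\langle u+B(u),v\rangle=0$ for all $v\in V_K$. Equivalently, it is a solution $u\in V$ of
\begin{equation}\label{weakNS}
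u+\Pi_K B(u)=0 .
\end{equation}

\paragraph*{Main result.}

\begin{theorem}\label{th:main}
Assume \eqref{H1} and \eqref{H2}, and let $0\leq\beta<1/2$. For every $N\in\N$ and every $\eta\in(0,r_0]$ there is an obstacle $K\subset\Omega\cap B_\eta$ such that \eqref{NS} has at least $N$ distinct non-zero weak solutions.
\end{theorem}

Together with~\eqref{energy}, this shows that the state of rest is the only solution for every obstacle if and only if $\beta\geq1/2$.

\begin{remark}
By the scaling above, the same obstacle works for all viscosities. The solutions are also equilibria of the time-dependent equations with zero data, so unforced flows need not decay, however viscous the fluid is.
\end{remark}

\begin{remark}
The particles are essential to the proof. We do not decide whether the state of rest is unique in an \emph{empty} straight pipe. We also make no claim about the stability of the solutions, or about their persistence under arbitrary perturbations of~$K$.
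\end{remark}

\paragraph*{Further notation.}
We fix $\beta$, $N$, $\eta$ as in the theorem and set $U:=\Omega\cap B_\eta$. Let $\mathcal C$ be the set of self-adjoint operators on~$V$ of norm at most one. With the weak operator topology, $\mathcal C$ is a compact metrisable space. If $R_k\to R$ in~$\mathcal C$ and $f_k\to f$ strongly in~$V$, then $R_kf_k\weak Rf$.

Let $I\subset\R^m$ be a closed ball centred at the origin (a point, if $m=0$). We call a map $R\colon I\to\mathcal C$ \emph{attainable} if it is a uniform limit of continuous maps $I\to\mathcal C$ of the form $\mu\mapsto\Pi_{K(\mu)}$, where each $K(\mu)\subset U$ is an obstacle. Uniform limits of attainable maps are attainable. Since $I$ is compact, to prove that $R_k\to R$ uniformly it suffices to check that $R_k(\mu_k)\to R(\mu)$ whenever $\mu_k\to\mu$.

\section{Properties of the operators $B$ and $\Pi_K$}\label{sec:prop}

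\subsection{The nonlinear term}

\begin{lemma}\label{lem:B}
The map $B$ takes weakly convergent sequences to strongly convergent ones. If $u\in V$ is parallel to~$n$ a.e.\ on~$\Gamma$, then $B$ is Fr\'echet differentiable at~$u$. Its derivative is the compact operator given by
\begin{equation}\label{Bprime}
\begin{split}
\langle B'(u)z,v\rangle={}&\int_\Omega\big((u\cdot\nabla)z+(z\cdot\nabla)u\big)\cdot v\dd x\\
&-\beta\int_{\Gamma\cap\{u\cdot n<0\}}\big((u\cdot n)z+(z\cdot n)u\big)\cdot v\dd\sigma .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
For $u,z,v\in V$ we have
\[
\int_\Omega(u\cdot\nabla)z\cdot v\dd x=\int_\Gamma(u\cdot n)\,z\cdot v\dd\sigma-\int_\Omega(u\cdot\nabla)v\cdot z\dd x .
\]
The embedding $V\to L^4(\Omega)$ and the trace map $V\to L^3(\Gamma)$ are compact. This gives the first assertion and the compactness of the operator~\eqref{Bprime}.

Consider the boundary integrand in $B(u+z)-B(u)-B'(u)z$. Where $|z|<|u|=|u\cdot n|$, the numbers $u\cdot n$ and $(u+z)\cdot n$ have the same sign, and the integrand is bounded by $\beta|z|^2|v|$. Where $|z|\geq|u|$, each of its terms is bounded by $C|z|^2|v|$. The volume integrand is $(z\cdot\nabla)z\cdot v$. Hence the remainder has norm at most $C\|z\|^2$.
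\end{proof}

\subsection{The resistance of a single particle}

In the plane we use one kind of particle, and in space we use six. For $0<r<1$, set
\[
J:=1,\quad c(r):=\frac{4\pi}{|\log r|}\quad\text{if }d=2,\qquad\qquad J:=6,\quad c(r):=r\quad\text{if }d=3 .
\]

\begin{lemma}\label{lem:cell}
There are discs (if $d=2$) or spheroids (if $d=3$) $S_1,\dots,S_J$ centred at the origin, positive definite symmetric matrices $A_1,\dots,A_J$, and a function $\omega$ with $\omega(r)\to0$ as $r\to0$, such that the following hold for every~$j$ and all small~$r$.
\begin{enumerate}[label=(\roman*)]
\item $\sum_jA_j=\Id$. If $d=3$, the $A_j$ span the space of symmetric matrices.
\item For every $\xi\in\R^d$ there is a divergence-free $w\in H^1_0(B_1,\R^d)$ with $w=\xi$ on $rS_j$ and
\[
\int_{B_1}|\nabla w|^2\dd x\leq(1+\omega(r))\,c(r)\,A_j\xi\cdot\xi .
\]
\item If $u\in H^1(B_1,\R^d)$ is divergence-free, vanishes on $rS_j$ and has mean value~$\xi$ on~$B_1$, then
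\[
\int_{B_1}|\nabla u|^2\dd x\geq(1-\omega(r))\,c(r)\,A_j\xi\cdot\xi .
\]
\end{enumerate}
\end{lemma}

This is a variational form of the classical drag laws. It is proved in the Appendix.

\subsection{Homogenisation with parameters}

A \emph{mixture} is a function $M=(M^1,\dots,M^J)\in C_{\mathrm c}(U,\R^J)$. It defines a compact self-adjoint operator $G_M$ on~$V$ by
\[
\langle G_Mu,v\rangle:=\sum_{j=1}^J\int_U M^j\,A_ju\cdot v\dd x .
\]
A scalar function $M$ is identified with the mixture $(M,\dots,M)$, so that in this case $\langle G_Mu,v\rangle=\int_U M\,u\cdot v\dd x$. A family of mixtures $(M_\mu)_{\mu\in I}$ is \emph{admissible} if it is affine in~$\mu$, its components are non-negative, and the sets $\{M^j_\mu>0\}$ do not depend on~$\mu$.

The next result is Brinkman's law~\cite{Allaire}. We include a proof because we need variable coefficients, mixed boundary conditions and uniformity in~$\mu$.

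\begin{prop}\label{prop:hom}
Let $(M_\mu)_{\mu\in I}$ be admissible, let $O\subset U$ be open, and let $W:=\{v\in V\colon v=0\text{ in }O\}$. For $f\in V$, let $R(\mu)f$ be the unique $u\in W$ such that
\begin{equation}\label{brinkman}
\langle u+G_{M_\mu}u,v\rangle=\langle f,v\rangle\qquad\text{for all }v\in W .
\end{equation}
Then $R\colon I\to\mathcal C$ is attainable.
\end{prop}

\begin{proof}
In Steps 1--3 we assume that $O=\emptyset$.

\medskip\noindent\textbf{Step 1: the obstacles.}
Fix $z_1,\dots,z_J\in\R^d$, distinct modulo~$\Z^d$. For small $h>0$ let $\rho:=h^{3/2}$, and let $X_j$ be the set of points of $h(z_j+\Z^d)$ at which $M^j_\mu>0$. The balls $B_{2\rho}(x)$, $x\in\bigcup_jX_j$, are disjoint and contained in~$U$, and their total volume is $O(h^{d/2})$. For $x\in X_j$ define $r_x(\mu)>0$ by
\begin{equation}\label{radii}
\rho^{d-2}\,c(r_x(\mu))=h^d M^j_\mu(x).
\end{equation}
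Then $r_x(\mu)\to0$ as $h\to0$, uniformly in $x$ and~$\mu$. Thus
\[
K_h(\mu):=\bigcup_{j=1}^J\bigcup_{x\in X_j}\big(x+\rho\,r_x(\mu)S_j\big)
\]
is an obstacle for small~$h$.

Fix $h$ and let $\mu_k\to\mu$. The factors $r_x$ are positive and continuous. Hence there are smooth diffeomorphisms that map $K_h(\mu)$ onto $K_h(\mu_k)$, equal the identity outside a compact subset of~$U$, and tend to the identity in~$C^2$. By the associated Piola transforms, every element of $V_{K_h(\mu)}$ is a strong limit of elements of $V_{K_h(\mu_k)}$. Conversely, weak limits of elements of $V_{K_h(\mu_k)}$ vanish on $K_h(\mu)$. The orthogonal projections therefore converge, and $\mu\mapsto\Pi_{K_h(\mu)}$ is continuous.

\medskip\noindent\textbf{Step 2: lower bound.}
Now let $h\to0$ and $\mu_h\to\mu$, and write $V_h:=V_{K_h(\mu_h)}$. Denote by $[u]_x$ the mean of~$u$ on $B_\rho(x)$. On the cube $Q_x$ of centre~$x$ and side~$h$, the Poincar\'e inequality gives
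\[
\int_{Q_x}\big|u-[u]_x\big|^2\leq C\Big(\frac h\rho\Big)^dh^2\int_{Q_x}|\nabla u|^2=Ch^{2-d/2}\int_{Q_x}|\nabla u|^2 .
\]
Since $d\leq3$ and $V$ embeds compactly in~$L^2$, it follows that
\begin{equation}\label{riemann}
\sum_j\sum_{x\in X_j}h^dM^j_{\mu_h}(x)\,A_j[u_h]_x\cdot[u_h]_x\to\langle G_{M_\mu}u,u\rangle\quad\text{if }u_h\weak u\text{ in }V.
\end{equation}
Suppose in addition that $u_h\in V_h$. Inside the balls $B_\rho(x)$ we apply Lemma~\ref{lem:cell}(iii), \eqref{radii} and~\eqref{riemann}. The field $\nabla u_h$, set to zero in these balls, still converges weakly to~$\nabla u$, because their total volume tends to zero. Adding the two contributions, we obtain
\begin{equation}\label{liminf}
\liminf_{h\to0}\|u_h\|^2\geq\|u\|^2+\langle G_{M_\mu}u,u\rangle .
\end{equation}

\medskip\noindent\textbf{Step 3: upper bound.}
Let $v\in V$. Near each centre~$x$, subtract $\chi\,(v-[v]_x)$ from~$v$, where $\chi$ is a standard cut-off between $B_\rho(x)$ and $B_{2\rho}(x)$. The divergence so created is supported in the annulus and has zero mean. We remove it with Bogovskii's right inverse of the divergence, which maps $L^2$ functions of zero mean on the annulus to $H^1_0$ fields, with a scale-invariant bound~\cite[Section~III.3]{GaldiBook}. This gives $\tilde v_h\in V$ that equals $[v]_x$ on $B_\rho(x)$ and equals $v$ outside the balls $B_{2\rho}(x)$. By the Poincar\'e inequality,
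\[
\|\tilde v_h-v\|^2\leq C\sum_x\int_{B_{2\rho}(x)}|\nabla v|^2\to0 .
\]
In each $B_\rho(x)$ we now subtract the rescaled field of Lemma~\ref{lem:cell}(ii), with $\xi=[v]_x$. The result is a field $v_h\in V_h$ which, by \eqref{radii} and~\eqref{riemann}, satisfies
\begin{equation}\label{limsup}
\limsup_{h\to0}\|v_h\|^2\leq\|v\|^2+\langle G_{M_\mu}v,v\rangle .
\end{equation}
Also $v_h\weak v$, since $v_h=v$ outside a set of vanishing measure.

The field $\Pi_{K_h(\mu_h)}f$ minimises $\|v\|^2-2\langle f,v\rangle$ on~$V_h$. By \eqref{liminf} and~\eqref{limsup}, each of its weak cluster points minimises $\|v\|^2+\langle G_{M_\mu}v,v\rangle-2\langle f,v\rangle$ on~$V$, and so equals $R(\mu)f$. This proves the proposition when $O=\emptyset$.

\medskip\noindent\textbf{Step 4: general $O$.}
Take non-negative functions $\chi_k\in C_{\mathrm c}(O)$ that increase to $+\infty$ everywhere in~$O$. The families $M_\mu+\chi_k$ are admissible, so their solution operators on the whole of~$V$ are attainable. Let $\mu_k\to\mu$, and let $u_k\in V$ be the solution with mixture $M_{\mu_k}+\chi_k$ and datum~$f$. Then
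\[
\|u_k\|^2+\int_O\chi_k|u_k|^2\dd x\leq\|f\|^2 .
\]
Every weak cluster point of $u_k$ therefore lies in~$W$. It satisfies~\eqref{brinkman}, because the term containing $\chi_k$ vanishes for test fields in~$W$. Thus $R$ is a uniform limit of attainable maps.
\end{proof}

\section{Design of the limit flow}\label{sec:design}

In this section we construct fields that solve the homogeneous problem up to forces which point against the flow.

\begin{prop}\label{prop:design}
There are Lipschitz domains $\D_1,\dots,\D_N\subset U$, with pairwise disjoint closures contained in~$B_\eta$, and fields $u_1,\dots,u_N\in V$, such that each pair $(\D,u)=(\D_i,u_i)$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item The field $u$ is smooth on $\overline\D$, has no zeros in~$\D$, vanishes in $\Omega\setminus\D$, and is parallel to $n$ on~$\Gamma$.
\item The domain $\D$ contains a cylinder $(0,t_0)\times\Sigma$, with $\Sigma\subset\R^{d-1}$ open, on which $u/|u|=e_1$. There are positive, bounded, continuous functions $a$ on~$\D$ and $b$ on~$\Sigma$ such that
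\begin{equation}\label{residual}
\langle u+B(u),v\rangle=-\int_\D a\,\frac{u}{|u|}\cdot v\dd x-\int_\Sigma b(x')\,e_1\cdot v(0,x')\dd x'
\end{equation}
for all $v\in V$ with zero trace on $\partial\D\cap\Omega$.
\item Let $d=2$. If $z\in V$ has zero trace on $\partial\D\cap\Omega$ and $z\cdot u=0$ in~$\D$, then $z=0$ in~$\D$.
\end{enumerate}
\end{prop}

\subsection{A profile that recovers the pressure}

We begin with the boundary layer approximation, written in von Mises variables~\cite{Schlichting}. Here $s$ is the distance along the diffuser, $1-\cos\tau$ is the stream function, and $w$ is the speed. The factor~$\varrho$ will account for the distance from the axis when $d=3$.

\begin{lemma}\label{lem:profile}
Let $\varrho\colon[0,\ell]\to(0,\infty)$ be smooth. There are smooth functions $w(s,\tau)$ on $[0,\ell]\times[0,\pi]$ and $P(s)$ on $[0,\ell]$ such that
\begin{enumerate}[label=(\roman*)]
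\item $w/\sin\tau$ extends to a smooth positive function on $[0,\ell]\times[0,\pi]$;
\item $w$ does not depend on $s$ near $s=0$ and near $s=\ell$;
\item $P(\ell)=0$, and $P(0)+\beta\,w(0,\tau)^2<0$ for all~$\tau$;
\item with $\partial_Y:=(\varrho\,w/\sin\tau)\,\partial_\tau$, we have
\[
w\,\partial_sw-\partial_Y^2w+P'<0\qquad\text{on }[0,\ell]\times[0,\pi].
\]
\end{enumerate}
\end{lemma}

As in the retarded Falkner--Skan flows~\cite{Schlichting}, the wall layers avoid separation by thickening quickly while the core slows down.

\begin{proof}
Since $\beta<1/2$, we can fix $\vartheta\in(0,1)$ and $\Lambda>1$ with
\begin{equation}\label{efficiency}
\vartheta\,(1-\Lambda^{-2})>2\beta .
\end{equation}
Choose $F\in C^\infty([0,\infty))$ with $F(\xi)=\xi+\xi^2$ near~$0$, $F'>0$ on $[0,1)$ and $F=1$ on $[1,\infty)$. The function
\[
H:=\Big(\frac{F}{2\xi}\frac{\mathrm d}{\mathrm d\xi}\Big)^2F
\]
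is smooth, equals $3/4$ at the origin, and vanishes on $[1,\infty)$. Hence the set $\{F^2+2H\leq\vartheta\}$ is a compact subset of $(0,1)$. On this set $\xi FF'>0$, while $\xi FF'\geq0$ everywhere. So there is $k>0$ such that
\begin{equation}\label{Fineq}
F^2+k\,\xi FF'+2H\geq\vartheta\qquad\text{on }[0,\infty).
\end{equation}

Given a constant $\alpha>0$ and a smooth function $e\colon[0,\ell]\to[\alpha,\Lambda\alpha]$, put
\[
\delta:=\frac12\Big(\frac\alpha e\Big)^{2k},\qquad \xi:=\sqrt{\frac{1-|\cos\tau|}{\delta}},\qquad w:=e\,F(\xi).
\]
As $\delta\leq1/2$, we have $w=e$ near $\tau=\pi/2$. For $\tau<\pi/2$ we have $\xi=\sqrt{2/\delta}\,\sin(\tau/2)$, and $w$ is symmetric about $\tau=\pi/2$. Thus $w$ is smooth and satisfies~(i). Away from $\tau=\pi/2$,
\[
\partial_s\xi=k\,\xi\,\frac{e'}e,\qquad \partial_Y=\pm\frac{\varrho\,e}{\delta}\,\frac{F}{2\xi}\,\partial_\xi .
\]
Consequently, on the whole rectangle,
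\begin{equation}\label{prandtl}
w\,\partial_sw-\partial_Y^2w=e\,e'\big(F^2+k\,\xi FF'\big)-\frac{\varrho^2e^3}{\delta^2}\,H .
\end{equation}
Let $m_e(s)$ be the maximum of this expression over~$\tau$. It is continuous in~$s$.

We now take $e$ to be the solution of $-2ee'=\varrho^2e^3\delta^{-2}$ with $e(0)=\Lambda\alpha$, that is,
\[
\Big(\frac{\alpha}{e(s)}\Big)^{1+4k}=\Lambda^{-1-4k}+2(1+4k)\,\alpha\int_0^s\varrho^2 ,
\]
and we choose $\alpha$ so that $e(\ell)=\alpha$. By \eqref{Fineq} and~\eqref{prandtl}, $m_e\leq\vartheta\,ee'$. Using~\eqref{efficiency}, we find
\begin{equation}\label{gain}
\int_0^\ell m_e\dd s<-\beta\,\Lambda^2\alpha^2 .
\end{equation}

To obtain~(ii), replace $e$ by $e\circ\theta$. Here $\theta\colon[0,\ell]\to[0,\ell]$ is smooth, equals $0$ near~$0$, equals $\ell$ near~$\ell$, is the identity on $[t,\ell-t]$, and satisfies $|\theta'|\leq3$. By~\eqref{prandtl}, this alters $m_e$ only on a set of measure at most~$2t$, and by an amount bounded independently of~$t$. So \eqref{gain} still holds if $t$ is small.

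Finally, \eqref{gain} allows us to choose a smooth function $P$ with $P(\ell)=0$, $P'<-m_e$ and $\int_0^\ell P'>\beta\Lambda^2\alpha^2$. This gives~(iv). It also gives~(iii), because $w(0,\tau)\leq\Lambda\alpha$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:design}}

We work in the plane with coordinates $(x_1,y)$, where $y=x_2$ if $d=2$ and $y=|x'|$ if $d=3$. In the latter case, sets are rotated about the $x_1$-axis, and plane vector fields are identified with axisymmetric fields without swirl.

Let $\gamma=(\gamma_1,\gamma_2)\colon[0,\ell]\to\{y>0,\ x_1^2+y^2<\eta^2\}$ be a smooth embedded arc, parametrised by arc length. We require that $\gamma_1>0$ on $(0,\ell)$ and $\gamma_1(0)=\gamma_1(\ell)=0$, and that $\gamma'=e_1$ near~$0$ and $\gamma'=-e_1$ near~$\ell$. There are $N$ pairwise disjoint arcs of this kind. It therefore suffices to construct one pair $(\D,u)$ in an arbitrarily small neighbourhood of~$\gamma$. Let $\mathbf n$ be the unit normal to~$\gamma$, with $\gamma''=\kappa\mathbf n$, and apply Lemma~\ref{lem:profile} with $\varrho:=\gamma_2^{\,d-2}$.

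\medskip\noindent\textbf{Step 1: the velocity.}
Set
\[
Y(s,\tau):=\int_0^\tau\frac{\sin t}{\varrho(s)\,w(s,t)}\dd t,\qquad X(s,\tau):=\gamma(s)+\varepsilon\,Y(s,\tau)\,\mathbf n(s).
\]
The function $Y$ is smooth, $\partial_\tau Y>0$, and $\partial_Y=(\partial_\tau Y)^{-1}\partial_\tau$. For small $\varepsilon>0$ the map $X=(X_1,X_2)$ is an embedding of $[0,\ell]\times[0,\pi]$. Let $\D\subset U$ be the domain corresponding to the open rectangle. Its walls $\tau=0,\pi$ form $\partial\D\cap\Omega$, and its ends $s=0,\ell$ lie in~$\Gamma$. We write the end $s=0$ as $\{0\}\times\Sigma$.

Up to a constant factor, the volume density in the coordinates $(s,\tau)$ is $X_2^{d-2}(1-\varepsilon\kappa Y)\,\partial_\tau Y$. Define
\[
u:=\varepsilon^{-2}\,w_\varepsilon\,\partial_sX,\qquad w_\varepsilon:=\frac{\varrho\,w}{X_2^{d-2}(1-\varepsilon\kappa Y)} .
\]
The product of $w_\varepsilon$ and the density is $\sin\tau$, which does not depend on~$s$. Hence $\dv u=0$. The field $u$ vanishes exactly on the walls, so its extension by zero belongs to~$V$. Near the two ends, $\D$ is a cylinder in the $x_1$-direction and $u$ is a parallel flow independent of~$x_1$. Its direction is $e_1$ near $s=0$ and $-e_1$ near $s=\ell$. This proves~(a) and the first assertion of~(b).

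\medskip\noindent\textbf{Step 2: the slender limit.}
Let $g:=-\Delta u+(u\cdot\nabla)u$ on $\overline\D$. We have
\[
\varepsilon^4(u\cdot\nabla)u=w_\varepsilon\,\partial_s(w_\varepsilon\,\partial_sX),\qquad
\varepsilon\nabla_{(x_1,y)}=\mathbf n\,\partial_Y+\frac{\varepsilon\,\gamma'}{1-\varepsilon\kappa Y}\big(\partial_s-(\partial_sY)\,\partial_Y\big).
\]
If $d=3$, the Laplacian of an axisymmetric field without swirl differs from its plane Laplacian by lower-order terms, whose coefficients are smooth away from the axis. In both dimensions, then, $\varepsilon^4g$ is a smooth function of $(s,\tau,\varepsilon)$ up to $\varepsilon=0$, and
\begin{equation}\label{slender}
\varepsilon^4g\,\big|_{\varepsilon=0}=\big(w\,\partial_sw-\partial_Y^2w\big)\gamma'+\kappa\,w^2\,\mathbf n .
\end{equation}

\medskip\noindent\textbf{Step 3: the pressure.}
On the rectangle, consider the vector field
\[
Z:=\partial_\tau-\frac{\partial_sX\cdot\partial_\tau X}{|\partial_sX|^2}\,\partial_s .
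\]
The vector $ZX$ is orthogonal to $\partial_sX$, and it vanishes for $\varepsilon=0$. We have $Z=\partial_\tau$ for $\varepsilon=0$, and also near $s=0$ and $s=\ell$ for every~$\varepsilon$. Hence the integral curves of~$Z$ foliate the rectangle, and each runs from $\tau=0$ to $\tau=\pi$. Let $q$ solve
\[
Zq=-\varepsilon^4g\cdot ZX,\qquad q(s,0)=P(s),
\]
and put $p:=\varepsilon^{-4}q\circ X^{-1}$. The function $q$ is smooth in $(s,\tau,\varepsilon)$ and equals $P(s)$ for $\varepsilon=0$.

By construction, $g+\nabla p$ is orthogonal to~$ZX$, so it is a multiple of~$\partial_sX$. By~\eqref{slender},
\[
\varepsilon^4(g+\nabla p)\cdot\partial_sX\to w\,\partial_sw-\partial_Y^2w+P'\qquad\text{uniformly as }\varepsilon\to0 ,
\]
and the limit is negative on the closed rectangle. For small $\varepsilon$ we conclude that
\begin{equation}\label{friction}
-\Delta u+(u\cdot\nabla)u+\nabla p=-a\,\frac{u}{|u|}\qquad\text{in }\D,
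\end{equation}
where $a$ is smooth and positive on~$\overline\D$.

\medskip\noindent\textbf{Step 4: the ends.}
Near the two ends $g$ is parallel to~$e_1$ and $ZX$ is orthogonal to~$e_1$, so $q=P(s)$ there. Thus $p=0$ on the end $s=\ell$, and $p=\varepsilon^{-4}P(0)$ on the end $s=0$. Moreover $\partial_nu=0$ on both. Multiply \eqref{friction} by a field $v\in V$ with zero trace on the walls, integrate by parts, and add the backflow term. Since $n=-e_1$ and fluid enters only through the end $s=0$, we obtain~\eqref{residual} with
\[
b=-\varepsilon^{-4}\big(P(0)+\beta\,w_\varepsilon(0,\tau)^2\big).
\]
This is positive for small~$\varepsilon$, by Lemma~\ref{lem:profile}(iii). We fix such an~$\varepsilon$, and (b) follows.

\medskip\noindent\textbf{Step 5: proof of (c).}
For $d=2$ the domain $\D$ is simply connected, so $z=\nabla^\perp\varphi$ with $\varphi\in H^2(\D)$. The function $\varphi$ is constant on the wall $\tau=0$. The condition $z\cdot u=0$ means that $Z(\varphi\circ X)=0$. Every integral curve of~$Z$ meets that wall, so $\varphi$ is constant in~$\D$. \qed

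\section{Existence of non-zero solutions}\label{sec:proof}

Let $(\D_i,u_i)$ be given by Proposition~\ref{prop:design}, and set
\[
O:=U\setminus\bigcup_{i=1}^N\overline{\D_i},\qquad W:=\{v\in V\colon v=0\text{ in }O\}.
\]
Then $u_i\in W$, and every element of~$W$ has zero trace on each $\partial\D_i\cap\Omega$.

\subsection{The limit operator}

\begin{lemma}\label{lem:limit}
There is $R\in\mathcal C$, with range contained in~$W$, such that
\begin{equation}\label{limiteq}
u_i+R\,B(u_i)=0\qquad\text{for }i=1,\dots,N,
\end{equation}
and with the following property. Let $L_1,\dots,L_m$ be mixtures of any sign, compactly supported in $\bigcup_i\D_i$, and let $L(\mu):=\sum_l\mu_lL_l$. Then the map
\begin{equation}\label{Rmu}
R(\mu):=(\Id+R\,G_{L(\mu)})^{-1}R
\end{equation}
is well defined and attainable on a sufficiently small ball $I\subset\R^m$.
\end{lemma}

\begin{proof}
Fix $i$, and let $a$, $b$, $\Sigma$ be as in Proposition~\ref{prop:design}(b). Choose
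\begin{itemize}
\item $\chi_k\in C_{\mathrm c}(\D_i,[0,1])$, equal to $1$ on any given compact subset for large~$k$;
\item non-negative $b_k\in C_{\mathrm c}(\Sigma)$ with $b_k\to b$ in $L^2(\Sigma)$;
\item non-negative $\varphi_k\in C_{\mathrm c}((0,1/k))$ with integral one.
\end{itemize}
For large $k$, the scalar function
\[
M_{i,k}(x):=\frac{a(x)\chi_k(x)+b_k(x')\varphi_k(x_1)}{|u_i(x)|}
\]
is non-negative and belongs to $C_{\mathrm c}(\D_i)$. For $v\in V$, the averages $\int\varphi_k(x_1)\,v(x_1,\cdot)\dd x_1$ converge to $v(0,\cdot)$ in $L^2(\Sigma)$. Hence \eqref{residual} shows that
\[
\Pi_W\big(u_i+B(u_i)+G_{M_{i,k}}u_i\big)\weak0,
\]
where $\Pi_W$ is the orthogonal projection onto~$W$. By Mazur's lemma, the convergence becomes strong if we replace $M_{i,k}$ by a suitable convex combination of the $M_{i,k'}$ with $k'\geq k$. After this replacement it is still true that $M_{i,k}\geq a/|u_i|$ on any given compact subset of~$\D_i$, for all large~$k$.

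Let $M_k:=\sum_iM_{i,k}$, and let $R_k\in\mathcal C$ be the solution operator of~\eqref{brinkman} with mixture~$M_k$. Along a subsequence, $R_k\to R$ in~$\mathcal C$, and the range of~$R$ lies in~$W$. Since $R_k=R_k\Pi_W$ and $G_{M_k}u_i=G_{M_{i,k}}u_i$, we have
\[
u_i=R_k(u_i+G_{M_k}u_i)=-R_kB(u_i)+o(1)\qquad\text{in }V.
\]
Passing to the weak limit gives~\eqref{limiteq}.

The lower bound on $M_{i,k}$ shows that, for a small ball $I$ independent of~$k$, the family $M_k+L(\mu)$ is admissible for all large~$k$. We may also assume that $\|G_{L(\mu)}\|\leq1/2$ on~$I$. By Proposition~\ref{prop:hom}, the corresponding solution operators $R_k(\mu)$ form attainable maps. Let $\mu_k\to\mu$ and $f\in V$. The bounded sequence $v_k:=R_k(\mu_k)f$ satisfies
\[
v_k=R_k\big(f-G_{L(\mu_k)}v_k\big).
\]
The operators $G_{L_l}$ are compact, so any weak cluster point $v$ satisfies $v=R(f-G_{L(\mu)}v)$. This means that $v=R(\mu)f$. Thus \eqref{Rmu} is a uniform limit of attainable maps.
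\end{proof}

By Lemma~\ref{lem:B} and Proposition~\ref{prop:design}(a), the derivative $T_i:=B'(u_i)$ exists and is compact. The range of $\Id+T_iR$ is therefore closed and has finite codimension. The missing directions can be supplied by changing the mixture.

\begin{lemma}\label{lem:onto}
For each~$i$, there are finitely many mixtures $L$, compactly supported in~$\D_i$, such that the vectors $T_iR\,G_Lu_i$ and the range of $\Id+T_iR$ together span~$V$.
\end{lemma}

\begin{proof}
Let $z\in V$ be orthogonal to the range of $\Id+T_iR$ and to $T_iR\,G_Lu_i$ for \emph{every} mixture $L$ compactly supported in~$\D_i$. Since the codimension is finite, it suffices to show that $z=0$.

The first condition gives $z=-R\,T_i^*z$, so $z\in W$. The second then reads
\[
0=\langle G_Lu_i,R\,T_i^*z\rangle=-\sum_{j=1}^J\int_{\D_i}L^j\,A_ju_i\cdot z\dd x .
\]
Hence $A_ju_i\cdot z=0$ a.e.\ in~$\D_i$, for every~$j$. We claim that $z=0$ in~$\D_i$. If $d=2$, this is Proposition~\ref{prop:design}(c). If $d=3$, it holds because the $A_j$ span the symmetric matrices and $u_i$ has no zeros in~$\D_i$.

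Now $u_i$ vanishes outside~$\overline{\D_i}$, while $z$ vanishes in~$\D_i$ and has zero trace on its boundary. Formula~\eqref{Bprime} gives $\langle T_iv,z\rangle=0$ for all $v\in V$. So $T_i^*z=0$, and $z=-R\,T_i^*z=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Let $L_1,\dots,L_m$ be the mixtures given by Lemma~\ref{lem:onto} for $i=1,\dots,N$, and define $R(\mu)$ by~\eqref{Rmu}. By Lemma~\ref{lem:limit}, there are obstacles $K_k(\mu)\subset U$ such that the maps $\mu\mapsto\Pi_{K_k(\mu)}$ are continuous and converge uniformly on~$I$ to $R(\cdot)$.

This convergence holds only in the weak operator topology. We therefore use as unknowns the nonlinear terms $B(u)$, for which strong compactness is available. Put $f_i^*:=B(u_i)$. By~\eqref{limiteq}, $-Rf_i^*=u_i$, so the $f_i^*$ are non-zero and pairwise distinct. For $f=(f_1,\dots,f_N)\in V^N$ and $\mu\in I$, let
\begin{align*}
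E(f,\mu)&:=\big(f_i-B(-R(\mu)f_i)\big)_{i=1}^N,\\
E_k(f,\mu)&:=\big(f_i-B(-\Pi_{K_k(\mu)}f_i)\big)_{i=1}^N .
\end{align*}
Then $E(f^*,0)=0$. By \eqref{Rmu} and Lemma~\ref{lem:B}, $E$ is Fr\'echet differentiable at $(f^*,0)$, with derivative
\[
(\dot f,\dot\mu)\mapsto\big((\Id+T_iR)\dot f_i+T_iR\,G_{L(\dot\mu)}u_i\big)_{i=1}^N .
\]
A mixture supported in $\D_i$ affects only the $i$-th component. Hence the derivative is surjective, by Lemma~\ref{lem:onto}. It is a Fredholm operator of index~$m$, so its kernel has dimension~$m$. Choose a bounded linear map $\lambda\colon V^N\times\R^m\to\R^m$ that is injective on this kernel, and set
\[
\mathcal E(f,\mu):=\big(E(f,\mu),\,\lambda(f-f^*,\mu)\big),\qquad
\mathcal E_k(f,\mu):=\big(E_k(f,\mu),\,\lambda(f-f^*,\mu)\big).
\]

By Lemma~\ref{lem:B}, each of these maps differs from the identity of $V^N\times\R^m$ by a continuous compact map. The derivative of $\mathcal E$ at its zero $(f^*,0)$ is invertible. By the Leray--Schauder index theorem (see e.g.~\cite{Deimling}), such a zero is isolated and has index~$\pm1$. So there is a closed ball $\mathcal B\subset V^N\times I$ centred at $(f^*,0)$, containing no other zero of~$\mathcal E$, on which $\mathcal E$ has degree~$\pm1$. We take $\mathcal B$ so small that the components $f_1,\dots,f_N$ of each of its points are non-zero and pairwise distinct.

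We claim that, for large~$k$, the maps $(1-t)\mathcal E+t\mathcal E_k$, $t\in[0,1]$, have no zeros on~$\partial\mathcal B$. Suppose instead that, for infinitely many~$k$, there is such a zero $(f^k,\mu_k)$, with parameter~$t_k$. Then
\[
f_i^k=(1-t_k)\,B\big(-R(\mu_k)f^k_i\big)+t_k\,B\big(-\Pi_{K_k(\mu_k)}f_i^k\big).
\]
The map $B$ takes bounded sets to relatively compact sets. Along a subsequence, therefore, $(f^k,\mu_k)$ converges strongly to some $(f,\mu)\in\partial\mathcal B$. Both $R(\mu_k)f_i^k$ and $\Pi_{K_k(\mu_k)}f_i^k$ then converge weakly to $R(\mu)f_i$. Lemma~\ref{lem:B} gives $\mathcal E(f,\mu)=0$, which contradicts the choice of~$\mathcal B$.

By homotopy invariance of the degree, $\mathcal E_k$ has a zero $(f,\mu)\in\mathcal B$ for large~$k$. Set
\[
K:=K_k(\mu),\qquad v_i:=-\Pi_Kf_i .
\]
Then $B(v_i)=f_i$, so each $v_i$ solves~\eqref{weakNS}. Since the $f_i$ are non-zero and pairwise distinct, so are the~$v_i$. \qed

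\appendix
\section{Estimates for a single particle}

We prove Lemma~\ref{lem:cell}.

\subsection{Two dimensions}

Take $S_1:=\overline{B_1}$ and $A_1:=\Id$. We identify $\R^2$ with $\mathbb C$ and use polar coordinates $(\rho,\theta)$. For a field $u=\sum_ku_k(\rho)e^{ik\theta}$,
\begin{equation}\label{fourier}
\int_{B_1}|\nabla u|^2\dd x=2\pi\sum_k\int_0^1\Big(|u_k'|^2+\frac{k^2}{\rho^2}|u_k|^2\Big)\rho\dd\rho .
\end{equation}

\emph{Proof of (ii).} Let $\zeta$ be smooth, with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$, and let $g(\rho):=\zeta(\log\rho/\log r)$. Multiplying the linear stream function of the constant field $\xi$ by~$g$, we obtain the divergence-free field
\[
w=\Big(g+\frac{\rho g'}2\Big)\xi-\frac{\rho g'}2\,\bar\xi\,e^{2i\theta}.
\]
It equals $\xi$ on~$B_r$ and vanishes outside~$B_1$. Since $\rho g'=\zeta'/\log r$ and $\rho(\rho g')'=\zeta''/\log^2r$, formula~\eqref{fourier} gives
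\[
\int_{B_1}|\nabla w|^2\dd x=|\xi|^2\Big(\frac{4\pi}{|\log r|}\int_0^1|\zeta'|^2+O(|\log r|^{-2})\Big).
\]
The integral of $|\zeta'|^2$ can be made arbitrarily close to~$1$, and (ii) follows.

\emph{Proof of (iii).} Let $m(\rho)$ be the mean of $u$ on~$B_\rho$. Since $\dv u=0$, we have $\int_{B_\rho}u\dd x=\int_{\partial B_\rho}x\,(u\cdot n)\dd\sigma$. In terms of Fourier coefficients, this says that $m=u_0+\bar u_2$. Hence
\[
m'=\frac2\rho\,(u_0-m)=-\frac2\rho\,\bar u_2 .
\]
We keep only the modes $0$ and~$2$ in~\eqref{fourier}. As $u_0(r)=m(r)=0$, the Cauchy--Schwarz inequality gives
\[
\int_{B_1}|\nabla u|^2\dd x\geq2\pi\int_r^1\big(|u_0'|^2+|m'|^2\big)\rho\dd\rho\geq\frac{2\pi}{|\log r|}\big(|u_0(1)|^2+|\xi|^2\big).
\]
The trace and Poincar\'e inequalities yield $|u_0(1)-\xi|\leq C\|\nabla u\|_{L^2(B_1)}$. Therefore
\[
\sqrt2\,|\xi|\leq\Big(\sqrt{|\log r|/(2\pi)}+C\Big)\|\nabla u\|_{L^2(B_1)},
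\]
which is~(iii).

\subsection{Three dimensions}

For a spheroid $S$ centred at the origin, define
\begin{equation}\label{resistance}
A\xi\cdot\xi:=\min\Big\{\int_{\R^3}|\nabla w|^2\dd x\colon\ w\in L^6(\R^3,\R^3),\ \dv w=0,\ w=\xi\text{ on }S\Big\}.
\end{equation}
The minimiser $w^\xi$ depends linearly on~$\xi$ and is the Stokes flow produced by translating~$S$. So $A$ is the Stokes resistance matrix of~$S$. It is symmetric and positive definite, and it scales linearly under dilations of~$S$.

\emph{Proof of (i).} If the axis of $S$ is the unit vector~$\mathbf a$, then $A=a_\perp\Id+(a_\parallel-a_\perp)\,\mathbf a\otimes\mathbf a$. By Oberbeck's formulae (see~\cite[Section~5-11]{HB}), the axial drag $a_\parallel$ of an elongated prolate spheroid is strictly smaller than its transverse drag~$a_\perp$. Let $S_1,\dots,S_6$ be copies of such a spheroid with axes $(e_k\pm e_l)/\sqrt2$, $k<l$. The six matrices $\mathbf a\otimes\mathbf a$ add up to $2\,\Id$ and span the symmetric matrices. Hence $\sum_jA_j$ is a positive multiple of the identity, and the $A_j$ span the symmetric matrices as well. A common dilation of the $S_j$ makes $\sum_jA_j=\Id$.

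\emph{Proof of (ii).} Cut off $w^\xi$ in the shell $\{1/(2r)<|x|<1/r\}$, and restore the divergence constraint there with Bogovskii's operator. By scaling and H\"older's inequality, this changes the gradient in~$L^2$ by at most
\[
C\|\nabla w^\xi\|_{L^2(\{|x|>1/(2r)\})}+C\|w^\xi\|_{L^6(\{|x|>1/(2r)\})}=o(1)\,|\xi| .
\]
Rescaling from $B_{1/r}$ to $B_1$ multiplies the Dirichlet integral by~$r$, and gives~(ii).

\emph{Proof of (iii).} Suppose that (iii) fails for $S=S_j$. Then there are $\vartheta<1$, numbers $r_k\to0$, and divergence-free fields $u_k$ vanishing on $r_kS$, with means $\xi_k$, such that
\[
|\xi_k|=1,\qquad \xi_k\to\xi,\qquad \int_{B_1}|\nabla u_k|^2\dd x\leq\vartheta\,r_k\,A\xi_k\cdot\xi_k .
\]
The field $w_k(x):=\xi_k-u_k(r_kx)$ is divergence-free and has mean zero on $B_{1/r_k}$. It equals $\xi_k$ on~$S$, and its Dirichlet integral is at most $\vartheta A\xi_k\cdot\xi_k$. By the scale-invariant Sobolev--Poincar\'e inequality, it is bounded in $L^6(B_{1/r_k})$. A subsequence converges weakly in $H^1_{\mathrm{loc}}(\R^3)$ to a competitor in~\eqref{resistance} with Dirichlet integral at most $\vartheta A\xi\cdot\xi$. This is a contradiction. \qed

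\end{document}
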